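# Second derivatives of Kähler potentials whose volume form vanishes on a divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Kähler manifold of dimension $n$, Yau solved the Monge–Ampère equation whose right hand side vanishes along a divisor, and proved that the solution has bounded Laplacian. We ask whether all its second derivatives are bounded. Chu showed that they are if the order of vanishing is at least $n$. We prove it for every positive order when the divisor has simple normal crossings. For an arbitrary divisor we prove it locally off an analytic set of codimension at least two, and everywhere once the order is at least $n-1$.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n\ge2$, and $D_1,\dots,D_r$ distinct irreducible hypersurfaces in it. Let $s_\nu$ be a holomorphic section of a Hermitian line bundle, with divisor $D_\nu$. In his paper on the Calabi conjecture [Y], Yau also studied the degenerate equation

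$$(\omega+\sqrt{-1}\,\partial\bar\partial u)^n=e^G\prod_{\nu=1}^r|s_\nu|^{2k_\nu}\,\omega^n,\qquad k_\nu>0. \tag{1.1}$$

Here $G$ is a smooth function, normalized so that the right hand side has the same integral as $\omega^n$. He found a solution that is smooth off $D=\bigcup D_\nu$ and whose mixed derivatives $u_{i\bar j}$ are bounded. Up to a constant, it is the only bounded $\omega$-plurisubharmonic solution [K2]. Geometrically, (1.1) is the equation for a Kähler metric with prescribed Ricci curvature and cone angles $2\pi(1+k_\nu)>2\pi$, in the weak sense.

Bounded mixed derivatives put $u$ in $C^{1,\alpha}$ for all $\alpha<1$. They do not put it in $C^{1,1}$, as the function $\operatorname{Re}z_1^2\log|z_1|$ shows, and the question arises whether the equation does.

For an equation with right hand side $f\omega^n$, Błocki [B2] bounded the full real Hessian independently of $\inf f$ when $\omega$ has nonnegative bisectional curvature. Chu, Tosatti and Weinkove [CTW] removed the curvature assumption, with a bound that depends on derivatives of $\log f$. Chu [C] then proved an estimate that only requires $f^{1/n}$ to be Lipschitz and semiconvex, and Chu and McCleerey [CM] extended it to many other equations. As a consequence, [C, Theorem 1.3] gives a $C^{1,1}$ solution when $f=e^G|s|^{2k}$ and $2k\ge n$.

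The restriction $2k\ge n$ comes with that estimate, since along a smooth reduced divisor $|s|^{2k/n}$ is not Lipschitz for smaller $k$. Under the condition $f^{1/(n-1)}\in C^{1,1}$, the estimates of [B1] and [DPZ] bound the Laplacian only. As far as we know, the question has been open even for $f=e^G|s|^2$ with $D$ smooth and $n\ge 3$.

We show here that along a divisor with simple normal crossings no restriction on the exponents is needed. Let $Z$ be the set of points at which the differentials of those $s_\nu$ that vanish there are linearly dependent. It is an analytic subset of the singular locus of $D$, so its codimension is at least two. It is empty exactly when $D$ has simple normal crossings. We allow $G$ to be any continuous function with bounded Laplacian.

**Theorem 1.1.** *Let $u$ be a bounded $\omega$-plurisubharmonic solution of (1.1).*

*(a) The function $u$ is locally of class $C^{1,1}$ on $X\setminus Z$. In particular, if $D$ has simple normal crossings, then $u\in C^{1,1}(X)$ for all $k_\nu>0$.*

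*(b) If $2k_\nu\ge n-1$ for every $D_\nu$ that meets $Z$, then $u\in C^{1,1}(X)$.*

Thus for an arbitrary section $s\not\equiv0$, Chu's condition $2k\ge n$ can be replaced by $2k\ge n-1$. On surfaces and threefolds this covers all positive integers $k$. Because of the weak assumption on $G$, the theorem also applies to any solution with bounded Laplacian of the Kähler–Einstein equation, in which $G$ is replaced by $G+\lambda u$. We do not decide whether the Hessian stays bounded near $Z$ when some $2k_\nu<n-1$.

The theorem will follow from an a priori estimate, Lemma 3.2, which assumes no bound on the gradient of any root of $f$. In [CTW, C, CM] the maximum principle is applied to the largest eigenvalue of the real Hessian. We apply it to the $(2,0)$ part $a$ of the Hessian. The tensor $\bar\partial a$ is controlled by the third order term of Yau's Laplacian estimate, so where $a$ is large it behaves like a holomorphic tensor. The same third order term dominates $|\partial\log f|^2$, and at normal crossings this in turn dominates the $(2,0)$ Hessian of $\log f$.

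We borrow two devices. As in [C], the test function contains a term built from $\partial\bar\partial u$, whose role is to supply third order terms. As in Chen–Cheng [CC] and Guo–Phong–Tong [GPT], it also contains the solution of an auxiliary Monge–Ampère equation.

## 2. Generalities

This section contains the known estimates we shall use, and two facts about tensors and holomorphic functions.

We write $\omega=\sqrt{-1}\sum g_{i\bar j}dz_i\wedge d\bar z_j$ and $\omega_u=\omega+\sqrt{-1}\,\partial\bar\partial u$. Covariant derivatives $\nabla$, norms $|\cdot|$ and the Laplacian $\Delta=\sum g^{i\bar j}\partial_i\partial_{\bar j}$ refer to $\omega$. For a function $v$, the $(2,0)$ part of its Hessian is $\nabla^{2,0}v=(\nabla_m\nabla_lv)$. Pointwise computations are done in normal coordinates for $\omega$.

**Proposition 2.1.** *Suppose $F\in C^\infty(X)$ and $\int e^F\omega^n=\int\omega^n$. There is a unique $u\in C^\infty(X)$ with*

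$$\omega_u>0,\qquad \omega_u^n=e^F\omega^n,\qquad \sup u=0. \tag{2.1}$$

*(i) For $q>1$, $\sup|u|$ is bounded in terms of $(X,\omega)$, $q$ and $\|e^F\|_{L^q}$.*

*(ii) If $F\le K$ and $\Delta F\ge-K$, then $|\partial\bar\partial u|$ and $|\nabla u|$ are bounded in terms of $(X,\omega)$ and $K$. So is $\|\nabla^2u\|_{L^p}$, for each fixed $p<\infty$.*

Existence and the bound on $\partial\bar\partial u$ are due to Yau [Y]; note that no lower bound on $F$ enters. Part (i) is Kołodziej's theorem [K1]. The rest of (ii) follows from the Calderón–Zygmund and Sobolev inequalities.

For a holomorphic tensor $a$, the function $\log|a|^2$ is plurisubharmonic up to curvature. The next proposition measures how this fails for a general tensor.

**Proposition 2.2.** *Let $a$ be a smooth covariant tensor field of type $(2,0)$. At a point where $a\ne0$, for each $i$,*

$$\partial_i\partial_{\bar i}\log|a|^2\ \ge\ \frac{2\operatorname{Re}\langle\nabla_i\nabla_{\bar i}a,a\rangle}{|a|^2}-\frac{2\,\big|\partial_i\log|a|^2\big|\,|\nabla_{\bar i}a|}{|a|}-C,$$

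*where $C$ depends only on the curvature of $\omega$.*

*Proof.* Put $x=\langle\nabla_ia,a\rangle/|a|^2$ and $y=\langle a,\nabla_{\bar i}a\rangle/|a|^2$, so that $\partial_i\log|a|^2=x+y$. Commuting derivatives once gives

$$\partial_i\partial_{\bar i}|a|^2\ge|\nabla_ia|^2+|\nabla_{\bar i}a|^2+2\operatorname{Re}\langle\nabla_i\nabla_{\bar i}a,a\rangle-C|a|^2 .$$

We have $|x|\le|\nabla_ia|/|a|$ and $|y|\le|\nabla_{\bar i}a|/|a|$. Hence the claim follows from

$$|x|^2+|y|^2-|x+y|^2=2|y|^2-2\operatorname{Re}\,(x+y)\bar y\ \ge\ -2|x+y|\,|y|. \qquad\square$$

The last fact is needed only for part (b) of the theorem.

**Proposition 2.3.** *Let $U\subset\mathbb C^n$ be a domain and $\sigma:U\to\mathbb C^N$ a holomorphic map whose zero set has codimension at least two. Let $\varphi\not\equiv0$ be holomorphic on $U$, and let $B\Subset U$ be open. For all sufficiently small $\delta>0$,*

$$\int_B\Big(1+\frac{|d\sigma|^2}{|\sigma|^2}\Big)|\varphi|^{-\delta}<\infty .$$

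*Proof.* By Hironaka's theorem [H], after shrinking $U$ around $\overline B$ there is a proper modification $\pi:Y\to U$, with $Y$ smooth, that makes $\sigma$ and $\varphi$ monomial. That is, $\pi^{-1}(\overline B)$ is covered by finitely many relatively compact coordinate patches in which

$$\sigma\circ\pi=w^\alpha\tau,\qquad \varphi\circ\pi=w^\beta\tau',$$

with multiindices $\alpha,\beta$, and with $\tau,\tau'$ holomorphic and nowhere zero near the closure of the patch.

Let $\omega_e$ be the Euclidean Kähler form on $U$, and $\eta=\sqrt{-1}\sum d\sigma_l\wedge d\bar\sigma_l/|\sigma|^2$. Up to a constant, the measure $|d\sigma|^2/|\sigma|^2\,dV$ is $\eta\wedge\omega_e^{n-1}$. In a patch,

$$\pi^*\eta\le C\sum_{\alpha_j>0}\frac{\sqrt{-1}\,dw_j\wedge d\bar w_j}{|w_j|^2}+C\sum_j\sqrt{-1}\,dw_j\wedge d\bar w_j .$$

If $\alpha_j>0$, then $\pi$ maps $\{w_j=0\}$ into an analytic set of dimension at most $n-2$. So $\pi^*\omega_e^{n-1}$ restricts to zero on $\{w_j=0\}$, and the smooth form $dw_j\wedge d\bar w_j\wedge\pi^*\omega_e^{n-1}$ is $O(|w_j|)$. The pulled back integrand is therefore at most

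$$C\Big(1+\sum_j|w_j|^{-1}\Big)|w^\beta|^{-\delta}.$$

This is integrable once $\delta\beta_j<1$ for all $j$. $\square$

## 3. The proof of Theorem 1.1

We begin with a smooth solution $u$ of (2.1), and assume $F\le K$ and $\Delta F\ge-K$. Let $h_{i\bar j}=g_{i\bar j}+u_{i\bar j}$, and put

$$a=\nabla^{2,0}u,\qquad b=n+\Delta u,\qquad L=\sum h^{i\bar j}\partial_i\partial_{\bar j}.$$

At a given point we choose the normal coordinates so that $h$ is diagonal, with eigenvalues $\lambda_i$. We then write

$$T=\sum_i\frac1{\lambda_i},\qquad Q=\sum_{i,j,l}\frac{|\nabla_lh_{i\bar j}|^2}{\lambda_i\lambda_j},\qquad \|\partial v\|^2=\sum_i\frac{|\partial_iv|^2}{\lambda_i}.$$

By Proposition 2.1, $\lambda_i\le b\le C$ and $|\nabla u|\le C$. In particular $T\ge1/C$, so constants can be absorbed in $CT$.

**Proposition 3.1.** *With a constant $C$ depending only on $(X,\omega)$ and $K$,*

$$|\partial F|^2\le nQ,\qquad\|\partial b\|^2\le CQ,\qquad Lb\ge\Delta F+Q-CT. \tag{3.1}$$

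*Furthermore, wherever $|a|\ge1$,*

$$L\log|a|^2\ge-CT-\frac C{|a|}\Big(\big\|\partial\log|a|^2\big\|^2+Q+|\nabla^{2,0}F|\Big). \tag{3.2}$$

*Proof.* Differentiating $\log\det(g^{-1}h)=F$ once and twice gives

$$\sum_i\frac{\nabla_lh_{i\bar i}}{\lambda_i}=\partial_lF,\qquad \sum_{i,l}\frac{\nabla_{\bar l}\nabla_lh_{i\bar i}}{\lambda_i}=\Delta F+Q, \tag{3.3}$$

$$\sum_i\frac{\nabla_m\nabla_lh_{i\bar i}}{\lambda_i}=\nabla_m\nabla_lF+\sum_{i,j}\frac{\nabla_lh_{i\bar j}\,\nabla_mh_{j\bar i}}{\lambda_i\lambda_j}. \tag{3.4}$$

Since $\omega_u$ is closed, $\nabla_lh_{i\bar j}$ is symmetric in $i$ and $l$.

The first inequality in (3.1) follows from (3.3) and the Cauchy–Schwarz inequality. For the second,

$$\|\partial b\|^2=\sum_i\frac1{\lambda_i}\Big|\sum_l\nabla_lh_{i\bar l}\Big|^2\le b\sum_{i,l}\frac{|\nabla_lh_{i\bar l}|^2}{\lambda_i\lambda_l}\le bQ.$$

The third also follows from (3.3). Indeed, $\nabla_{\bar l}\nabla_lh_{i\bar i}$ and $\nabla_i\nabla_{\bar i}h_{l\bar l}$ differ by a contraction of the curvature $R$ with $h$, and this is bounded.

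To prove (3.2), we start from the Ricci identity

$$\nabla_{\bar j}a_{lm}=\nabla_mh_{l\bar j}+(R*\partial u)_{lm\bar j}, \tag{3.5}$$

where $*$ denotes a contraction. As $\lambda_l\le b$, it implies

$$\sum_j\frac{|\nabla_{\bar j}a|^2}{\lambda_j}\le2bQ+CT. \tag{3.6}$$

Now apply $\nabla_i$ to (3.5). Covariant derivatives of type $(1,0)$ commute on a Kähler manifold, so

$$\nabla_i\nabla_mh_{l\bar j}=\nabla_m\nabla_ih_{l\bar j}=\nabla_m\nabla_lh_{i\bar j}.$$

Hence $\nabla_i\nabla_{\bar i}a_{lm}=\nabla_m\nabla_lh_{i\bar i}+O(1+|a|)$. The last tensor in (3.4) has norm at most $Q$, and therefore

$$\Big|\sum_i\frac{\nabla_i\nabla_{\bar i}a}{\lambda_i}\Big|\le|\nabla^{2,0}F|+Q+C(1+|a|)T. \tag{3.7}$$

Divide the inequality of Proposition 2.2 by $\lambda_i$ and sum over $i$. Estimate the first term by (3.7), and the second by the Cauchy–Schwarz inequality and (3.6). This gives (3.2). $\square$

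The point of (3.2) is that every term except $CT$ is divided by $|a|$. This allows the size of $\nabla^{2,0}F$ to be an arbitrarily large multiple of $|\partial F|^2$ in the next lemma. The weight $e^\theta$ there will serve to localize away from $Z$.

**Lemma 3.2.** *Let $p>n$ and $K\ge1$. Let $\theta:X\to[-\infty,0]$ be such that $e^\theta$ is continuous. Assume that on the set $\{\theta>-\infty\}$ the function $\theta$ is smooth and $\sqrt{-1}\,\partial\bar\partial\theta\ge-K\omega$. Suppose that $u$ solves (2.1), that $V\ge0$ is continuous, and that*

$$F\le K,\qquad\Delta F+K\ge1,\qquad\int_XV^pe^F\omega^n\le K, \tag{3.8}$$

$$e^\theta|\nabla^{2,0}F|\le K\big(\Delta F+K+|\partial F|^2\big)+V. \tag{3.9}$$

*Then $e^\theta|\nabla^2u|\le C$, where $C$ depends only on $(X,\omega)$, $K$ and $p$.*

*Proof.* The mixed derivatives are bounded, so it suffices to bound $e^\theta|a|$. We may assume that this function does not vanish identically. All constants below depend only on $(X,\omega),K,p$.

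First we construct a barrier. Choose a smooth function $W$ with

$$1+V+|a|\le W\le2+V+|a|.$$

By (3.8) and Proposition 2.1(ii), $\int W^pe^F\omega^n\le C$. The constant $c_0$ defined by $c_0\int W^ne^F\omega^n=\int\omega^n$ thus lies between $1/C$ and $1$. Let $\psi$ be the smooth solution of

$$\omega_\psi^n=c_0W^ne^F\omega^n,\qquad\omega_\psi>0,\qquad\sup\psi=0.$$

Since $F\le K$, the density on the right is bounded in $L^{p/n}$. So $|\psi|\le C$ by Proposition 2.1(i).

Put $\chi=\psi/2-u-\inf(\psi/2-u)$, so that $0\le\chi\le C$. By the inequality between the arithmetic and geometric means, the trace of $\omega_\psi$ with respect to $\omega_u$ is at least $nc_0^{1/n}W$. Also $Lu=n-T$. Hence, with a constant $c>0$,

$$L\chi\ge T/2+cW-n. \tag{3.10}$$

Let $\Theta=Ae^\chi$, with $A>0$ to be chosen. Then

$$L\Theta=\Theta\,L\chi+\|\partial\Theta\|^2/\Theta. \tag{3.11}$$

Now consider

$$\Phi=\log|a|^2+2\theta+e^\theta+b+\Theta$$

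on the open set where $e^\theta|a|>0$. It tends to $-\infty$ at the boundary of this set, so it attains its maximum at some point. We compute at that point. Write $M=e^\theta|a|$ for the value there, and suppose $M\ge1$; then also $|a|\ge 1$. Put

$$\Gamma=e^\theta\|\partial\theta\|^2+(\Delta F+K)+Q\ \ge 0.$$

From (3.1) and the assumption on $\theta$,

$$L(2\theta+e^\theta+b)\ge\Gamma-CT. \tag{3.12}$$

Since $\partial\Phi=0$, (3.1) also gives

$$\big\|\partial\log|a|^2\big\|^2\le C\big(\|\partial\theta\|^2+Q+\|\partial\Theta\|^2\big).$$

Insert this in (3.2), and use $1/|a|=e^\theta/M$, (3.9) and $|\partial F|^2\le nQ$. We obtain

$$L\log|a|^2\ge-CT-\frac CM\big(\Gamma+V+\|\partial\Theta\|^2\big). \tag{3.13}$$

Adding (3.11), (3.12) and (3.13), and using (3.10), we find a constant $C_1$, independent of $A$, such that

$$0\ge L\Phi\ge\Big(1-\frac{C_1}M\Big)\Gamma+\Big(\frac1\Theta-\frac{C_1}M\Big)\|\partial\Theta\|^2+\Big(\frac\Theta2-C_1\Big)T+\Theta(cW-n)-\frac{C_1}MV .$$

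Choose $A=2C_1$. Then $2C_1\le\Theta\le C$. If

$$M\ge\max\,(C_1,\ C_1\sup\Theta,\ 1/c),$$

the first three terms on the right are nonnegative, and $C_1V/M\le c\,\Theta W/2$. It follows that $cW/2\le n$, whence $M\le|a|\le W\le2n/c$.

In all cases, then, $M\le C$ and $\max\Phi\le C$. Since $e^\theta$, $b$ and $\Theta$ are nonnegative, $e^{2\theta}|a|^2\le e^{\Phi}\le C$ everywhere. $\square$

*Proof of Theorem 1.1.* We regularize (1.1). For $0<\varepsilon\le1$ let $G_\varepsilon=e^{\varepsilon\Delta}G$. These smooth functions have uniformly bounded Laplacian and converge uniformly to $G$ as $\varepsilon\to0$. In particular they are bounded in $C^1$, and in $W^{2,p}$ for every finite $p$. Put

$$\rho_\nu=(|s_\nu|^2+\varepsilon^2)^{1/2},\qquad F=F_\varepsilon=c_\varepsilon+G_\varepsilon+\sum_\nu k_\nu\log\rho_\nu^2,$$

where the constants $c_\varepsilon\to0$ make $\int e^F\omega^n=\int\omega^n$. Let $u_\varepsilon$ solve (2.1). From now on constants do not depend on $\varepsilon$, and $\lesssim$ means inequality up to such a constant.

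Let $\gamma_\nu=\partial\log\rho_\nu^2$. Using the Chern connections of the line bundles, with $\nabla\nabla s_\nu$ standing for the second derivative of type $(2,0)$, we have

$$\gamma_\nu=\frac{\langle\nabla s_\nu,s_\nu\rangle}{\rho_\nu^2},\qquad \nabla^{2,0}\log\rho_\nu^2=\frac{\langle\nabla\nabla s_\nu,s_\nu\rangle}{\rho_\nu^2}-\gamma_\nu\otimes\gamma_\nu, \tag{3.14}$$

$$\Delta\log\rho_\nu^2=\frac{\varepsilon^2|\nabla s_\nu|^2}{\rho_\nu^4}+O(1). \tag{3.15}$$

So for a sufficiently large $K$ we have $F\le K$, $\Delta F+K\ge1$, and

$$1+\sum_\nu\frac{\varepsilon^2|\nabla s_\nu|^2}{\rho_\nu^4}\lesssim\Delta F+K. \tag{3.16}$$

By Proposition 2.1, a sequence of the $u_\varepsilon$ with $\varepsilon\to0$ converges uniformly. By [BT] the limit solves (1.1), and by [K2] it differs from $u$ by a constant. It remains to verify the hypotheses of Lemma 3.2 uniformly in $\varepsilon$.

(a) For nonempty $I\subset\{1,\dots,r\}$ let

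$$P_I=\Big|\bigwedge_{\nu\in I}\nabla s_\nu\Big|^2+\sum_{\nu\in I}|s_\nu|^2 .$$

Locally $P_I$ is comparable to a sum of squared moduli of holomorphic functions, namely the $s_\nu$, $\nu\in I$, and their Jacobian minors of order $|I|$. Its zeros lie in $Z$.

By [DP, Lemma 2.1] there is a quasi-plurisubharmonic function, smooth off $Z$, that differs locally by a bounded function from $\log\sum|f_j|^2$, where the $f_j$ generate the ideal of $Z$. Multiply it by a large number and subtract a constant. By the Nullstellensatz we obtain such a function $\theta_0\le0$ with

$$2r\,e^{\theta_0}\le P_I\qquad\text{for all }I.$$

If $Z$ is empty, we take for $\theta_0$ a sufficiently negative constant.

Let $t_\nu=|s_\nu|/\rho_\nu^2$. Fix a point off $Z$, and at that point put $d=e^{\theta_0}$ and $I=\{\nu:|s_\nu|^2\le d\}$. If $\nu\notin I$, then $t_\nu^2\le1/d$ and $|\gamma_\nu|^2\lesssim1/d$.

If $I$ is nonempty, then $|\bigwedge_{\nu\in I}\nabla s_\nu|^2\ge d$. In unit frames of the line bundles, $\gamma_\nu$ is a multiple of $\nabla s_\nu$ by a number of modulus $t_\nu$. Wedging $\sum_{\nu\in I}k_\nu\gamma_\nu$ with all but one of the $\nabla s_\nu$, $\nu\in I$, we find

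$$d\sum_{\nu\in I}t_\nu^2\lesssim\Big|\sum_{\nu\in I}k_\nu\gamma_\nu\Big|^2\lesssim|\partial F|^2+\frac1d .$$

Whether or not $I$ is empty, we conclude that $d^2\sum_{\nu=1}^rt_\nu^2\lesssim1+|\partial F|^2$. By (3.14), $|\nabla^{2,0}\log\rho_\nu^2|\lesssim1+t_\nu^2$. Therefore

$$e^{2\theta_0}|\nabla^{2,0}F|\le C\big(1+|\partial F|^2\big)+|\nabla^{2,0}G_\varepsilon| . \tag{3.17}$$

After enlarging $K$, Lemma 3.2 applies with $\theta=2\theta_0$, $V=|\nabla^{2,0}G_\varepsilon|$ and $p=n+1$. It gives $|\nabla^2u_\varepsilon|\le Ce^{-2\theta_0}$, and (a) follows on letting $\varepsilon\to0$.

(b) This time we take $\theta=0$. Put

$$E=\Delta F+K+|\partial F|^2,\qquad V=\max\big(|\nabla^{2,0}F|-C_2E,\ 0\big).$$

We will show that for some large $C_2$ and small $\delta>0$, both independent of $\varepsilon$, the integrals $\int V^{n+\delta}e^F\omega^n$ are bounded. Then Lemma 3.2, with a larger $K$, bounds $|\nabla^2u_\varepsilon|$, and (b) follows. By compactness it suffices to work near each point of $X$.

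Near a point off $Z$, (3.17) gives $V\lesssim|\nabla^{2,0}G_\varepsilon|$ for large $C_2$, and this is bounded in every $L^p$, $p<\infty$.

Near a point of $Z$ choose a small coordinate ball in which the line bundles are trivial. The $D_\nu$ that miss this point contribute uniformly smooth terms to $F$. So below the indices $\mu,\nu$ range only over the others, for which $2k_\nu\ge n-1$. Regard the $s_\nu$ as holomorphic functions, and put

$$\sigma_\nu=(s_\nu,\partial_1s_\nu,\dots,\partial_ns_\nu),\qquad\sigma_{\mu\nu}=(s_\mu,s_\nu)\quad(\mu\ne\nu).$$

As the $D_\nu$ are reduced and distinct, these maps vanish in codimension at least two. Let $R_\nu$ and $R_{\mu\nu}$ be the corresponding functions $1+|d\sigma|^2/|\sigma|^2$. Let also

$$x_\nu=|\nabla s_\nu|/\rho_\nu,\qquad y_\nu=|\nabla\nabla s_\nu|/\rho_\nu .$$

By (3.14), $|\gamma_\nu|\le x_\nu$ and

$$|\nabla^{2,0}F|\lesssim1+|\nabla^{2,0}G_\varepsilon|+\sum_\nu(x_\nu^2+y_\nu). \tag{3.18}$$

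We estimate the $x_\nu$ first. The largest of the $|\gamma_\nu|$ is $\lesssim1+|\partial F|$ plus the sum of the others. Moreover $x_\nu^2=|\gamma_\nu|^2+\varepsilon^2|\nabla s_\nu|^2/\rho_\nu^4$. In view of (3.16), this gives

$$\sum_\nu x_\nu^2\lesssim E+\sum_{\mu\ne\nu}\min(x_\mu,x_\nu)^2 .$$

On the one hand, $\min(x_\mu,x_\nu)^2\le x_\mu x_\nu\lesssim1/(\rho_\mu\rho_\nu)$. On the other hand, using the index for which $|s|$ is larger, $\min(x_\mu,x_\nu)^2\lesssim R_{\mu\nu}$.

As for $y_\nu$, we always have $y_\nu\lesssim1/\rho_\nu$. If $y_\nu>1+x_\nu^2$, then

$$|\nabla\nabla s_\nu|\,\rho_\nu>\rho_\nu^2+|\nabla s_\nu|^2\gtrsim|\sigma_\nu|^2,$$

and consequently $y_\nu\lesssim|\nabla\nabla s_\nu|^2/|\sigma_\nu|^2\lesssim R_\nu$.

Putting these estimates in (3.18), we see that for large $C_2$, almost everywhere,

$$V\lesssim|\nabla^{2,0}G_\varepsilon|+\sum_\nu\min\Big(\frac1{\rho_\nu},R_\nu\Big)+\sum_{\mu\ne\nu}\min\Big(\frac1{\rho_\mu\rho_\nu},R_{\mu\nu}\Big).$$

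The assumption on the exponents gives $e^F\lesssim\rho_\nu^{\,n-1}$, and $e^F\lesssim(\rho_\mu\rho_\nu)^{n-1}$ for $\mu\ne\nu$. Since $\min(1/\rho,R)^{n+\delta}\le R\,\rho^{1-n-\delta}$ for all positive $\rho$ and $R$, we arrive at

$$V^{n+\delta}e^F\lesssim|\nabla^{2,0}G_\varepsilon|^{n+\delta}+\sum_\nu R_\nu|s_\nu|^{-\delta}+\sum_{\mu\ne\nu}R_{\mu\nu}|s_\mu s_\nu|^{-\delta}.$$

The first term has bounded integral. The others do not depend on $\varepsilon$, and by Proposition 2.3 they are integrable on a smaller ball when $\delta$ is small. This proves (b). $\square$
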